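\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{{\Large\bf A short proof of semicontinuity for representations of
one--dimensional Cohen--Macaulay algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

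When an algebra degenerates, one expects its modules to become harder to
classify. For finite--dimensional algebras this is made precise by theorems of
Gabriel \cite{Gab} and Gei{\ss} \cite{Gei}, and for curve singularities by a
theorem of Kn\"orrer \cite{Kn}. Drozd and Greuel extended Kn\"orrer's result to
non--commutative Cohen--Macaulay algebras. Their main theorem
\cite[Theorem 4.9]{DG} says that the number $b(n,\Lambda)$ of parameters of
$\Lambda$--modules of rank $n$ is upper semicontinuous in families.

This number is a maximum over all overrings of $\Lambda$. The proof in
\cite{DG} first treats one family of overrings. It reduces the base to a smooth
curve, shows that the quotient by the conductor is flat, and stratifies a
Grassmannian by the stabilizers of a group scheme. Then an optimal overring of
the generic fibre is extended to the whole family by means of Cohen--Macaulay
modules on surfaces. The method was later adapted to derived categories
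\cite{Dr}. We know of no other proof of the theorem.

Here we derive the theorem from the semicontinuity of the fibre dimension of a
proper morphism. There are two observations. First, up to a constant, the number
of parameters is the dimension of one variety, that of modules equipped with an
endomorphism (cf.\ Proposition \ref{formula}). Second, there is no need to
choose and extend an overring: all overrings of all fibres are parametrized by
proper schemes, since their colengths are bounded. The bound comes from
multiplying an element of least degree with itself (cf.\ Lemma \ref{bound}).
Thus we use no reduction to curves, no conductors, no group schemes, no modules
on surfaces and no theory of maximal orders. The characteristic is arbitrary and
the base may be any noetherian scheme over the ground field. The argument also
covers a step which is not argued in \cite{DG}. Extending a generic overring
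shows that the special values of $b$ are at least the generic one, but one must
also know that equality holds on a dense open set.

One hypothesis has to be made explicit: singular points must not disappear from
the family. It is absent from the wording of \cite[Theorem 4.9]{DG}, but is used
in the proof, where the Grassmannian is taken to be proper over the base.
Without it the assertion is false (cf.\ Example \ref{escape}). Our Theorem
\ref{main} applies to every family and counts the parameters coming from any
closed subset which is proper over the base. It therefore includes both families
of complete curves and families of singularities.

The dimension of an isomorphism class is computed as in
\cite[\S 3]{DG}; we repeat the few lines needed. Counting parameters by means of
pairs (module, endomorphism) is a familiar device for quivers and
finite--dimensional algebras, cf.\ \cite{CB}. Schemes of subalgebras inside
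Grassmannians were studied by Ishii \cite{Ish}. Our degree estimate is akin to
the bounds on successive minima of commutative orders which come from
multiplication, cf.\ \cite{Ve}. No result of these papers is used below. We quote
only three general facts about schemes, stated in Section 3.

\section{Number of parameters}

Fix an integer $n\ge1$. We write $nM$ for the direct sum of $n$ copies of a left
module $M$ and regard its elements as rows. Let $K$ be an algebraically closed
field. A {\bf curve} is a reduced $K$--scheme of finite type and pure dimension
one, possibly empty. Its sheaf of total fractions is denoted by $Q$. Sheaves of
finite length are identified with their spaces of sections, and
$\dim\emptyset=-\infty$. The next two definitions are those of \cite{DG}.

\begin{definition}
A {\bf CM--algebra} on a curve $C$ is a coherent torsion--free sheaf $\Lambda$ of
$\ko_C$--algebras without non--zero nilpotent ideals (that is, with $Q\Lambda$
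semisimple). An {\bf overring} of $\Lambda$ is a coherent subalgebra
$\Gamma\subset Q\Lambda$ containing $\Lambda$. Its {\bf colength} is the finite
number $\dim_K\Gamma/\Lambda$.
\end{definition}

\begin{definition}
For a closed point $p\in C$, let $B(d)$ be the projective variety of
$\Lambda_p$--modules $M$ with $n\Lambda_p\subset M\subset n\Gamma_p$ and
$\dim_K n\Gamma_p/M=d$. Let $B_i(d)$ consist of those $M$ whose isomorphism class
in $B(d)$ has dimension at most $i$. Put
\begin{gather*}
\pa(n;\Lambda_p,\Gamma_p)=\max_{d,i}\,(\dim B_i(d)-i),\\
\pa(n;\Lambda,\Gamma)=\sum_{p\in C}\pa(n;\Lambda_p,\Gamma_p),\qquad
b(n,\Lambda)=\max_\Gamma\,\pa(n;\Lambda,\Gamma).
\end{gather*}
\end{definition}

These numbers are non--negative. The last maximum exists because the colength of
$\Gamma$ is bounded, as we shall see in Section 2.

Suppose that $c\Gamma\subset\Lambda$ for a regular function $c$ on $C$ with
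finitely many zeros. Then $F=\Gamma/c\Gamma$ is a finite--dimensional algebra.
For a subspace $V\subset nF$ put
\[
E(V)=\{a\in M_n(F)\mid Va\subset V\}.
\]
Let $Z_v$ be the variety of pairs $(V,a)$, where $V\subset nF$ is a
$\Lambda$--submodule of dimension $v$ containing the standard basis of $nF$, and
$a\in E(V)$.

\begin{proposition}\label{formula}
$\pa(n;\Lambda,\Gamma)=\max_v\,(\dim Z_v-nv)$.
\end{proposition}

{\bf Proof:} The algebra $F$ and the pairs $(V,a)$ split into their components at
the zeros of $c$. So both sides are sums over these zeros, and we may replace
$\Lambda$ and $\Gamma$ by their stalks at one of them. Reduction modulo $c\Gamma$
identifies $B=B(d)$ with the variety of the above submodules $V$ of dimension
$v=n\dim F-d$.

An isomorphism between two modules $M,M'$ from $B$ extends to an automorphism of
$nQ\Lambda$ preserving $\Gamma M=\Gamma M'=n\Gamma$. Hence it is given by a matrix
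from $GL_n(\Gamma)$. This group maps onto $GL_n(F)$, since
$c\Gamma\subset\operatorname{rad}\Gamma$. So the isomorphism class of $V$ consists
of those $Vg^{-1}$, $g\in GL_n(F)$, which contain the standard basis. The last
condition means that all rows of $g$ lie in $V$. Such $g$ form a non--empty open
subset of the vector space $nV$. On it, the fibres of $g\mapsto Vg^{-1}$ are
cosets of the unit group of the algebra $E(V)$. Therefore the class of $V$ has
dimension $nv-\dim E(V)$.

Thus $B_i=B_i(d)$ is the closed set over which the fibres $E(V)$ of $Z_v\to B$
have dimension at least $nv-i$, with equality over $B_i\setminus B_{i-1}$. It
follows that $\dim Z_v=\max_i(\dim B_i+nv-i)$, q.e.d.

\section{Colength of overrings}

\begin{lemma}\label{bound}
Let $\Lambda$ be a $K[t]$--algebra without non--zero nilpotent ideals. Suppose
that it has a $K[t]$--basis $e_1,\dots,e_r$ whose structure constants have degree
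at most $m$. Let $\Gamma$ be a subring of $K(t)\otimes_{K[t]}\Lambda$ which
contains $\Lambda$ and is a finitely generated $K[t]$--module. Then
$\dim_K\Gamma/\Lambda\le 2mr$.
\end{lemma}

{\bf Proof:} For $\gamma=\sum\gamma_ie_i$ with $\gamma_i\in K(t)$ put
$\deg\gamma=\max_i\deg\gamma_i$, where the degree of a fraction is that of the
numerator minus that of the denominator. Then
$\deg\gamma\gamma'\le\deg\gamma+\deg\gamma'+m$.

The elements of $\Gamma$ have a common denominator, so there is a non--zero
$\gamma\in\Gamma$ of least degree. We have $\gamma e_i\gamma\ne0$ for some $i$,
for otherwise a non--zero multiple of $\gamma$ lying in $\Lambda$ would generate
an ideal of square zero. As $\gamma e_i\gamma\in\Gamma$,
\[
\deg\gamma\le\deg(\gamma e_i\gamma)\le2\deg\gamma+2m .
\]
Hence all non--zero elements of $\Gamma$ have degree at least $-2m$.

Subtracting polynomial parts identifies $\Gamma/\Lambda$ with the space of
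elements of $\Gamma$ of negative degree. Expand the $r$ coordinates of such an
element in powers of $t^{-1}$. By the above, the element is determined by the
coefficients of $t^{-1},\dots,t^{-2m}$, q.e.d.

\medskip

From now on, schemes are noetherian over an algebraically closed field $k$. A
{\bf point} $x$ of a scheme $X$ means a geometric point $\Spec K\to X$, with $K$
algebraically closed. Fibres over it are denoted by $Y(x)$, $\kl(x)$, etc.

\begin{definition}\label{family}
A {\bf family of CM--algebras} $(\kl,f)$ consists of a morphism $f:Y\to X$ of
finite type and a coherent sheaf $\kl$ of $\ko_Y$--algebras, flat over $X$, such
that $Y(x)$ is a curve and $\kl(x)$ is a CM--algebra on it for every point $x$.
\end{definition}

Any base change of a family is again a family. For the comparison with
\cite{DG}, cf.\ Remark \ref{closed}.

\begin{corollary}\label{uniform}
For every family there is an integer $\delta\ge1$ such that all overrings of all
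fibres $\kl(x)$ have colength at most $\delta$.
\end{corollary}

{\bf Proof:} By noetherian induction we may take $X=\Spec R$, with $R$ a domain,
and shrink $X$ at will. Using a finite affine cover of $Y$, we may also take
$Y=\Spec O$. Let $L=H^0(Y,\kl)$ and let $\kappa$ be the field of fractions of $R$.
By Noether normalization, $O\otimes_R\kappa$ is finite over $\kappa[t]$, where $t$
acts as a suitable element of $O$. The $\kappa[t]$--module $L\otimes_R\kappa$ has
no torsion, since torsion would give a subsheaf of finite length in the geometric
generic fibre of $\kl$. So it is free. After inverting a non--zero element of $R$,
the ring $O$ is finite over $R[t]$ and $L$ is free over $R[t]$. Now Lemma
\ref{bound} applies to all fibres with the same $r$ and $m$, q.e.d.

\section{Families of algebras}

A function $\varphi$ on the points of $X$ is {\bf upper semicontinuous} if, for
each integer $i$, the points with $\varphi\ge i$ are exactly those of a closed
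subset. This may be checked on an \'etale cover, because \'etale morphisms are
open. Since proper morphisms are closed, we also have:

\begin{itemize}
\item[$(*)$] If $T\to X$ is proper and $\varphi\ge0$ is upper semicontinuous on
$T$, then $x\mapsto\max_{z\in T(x)}\varphi(z)$ is upper semicontinuous on $X$.
(The maximum over an empty fibre is $0$.)
\end{itemize}

We quote the following standard facts.

\begin{itemize}
\item[(A)] If $Z\to X$ is proper, then $\dim Z(x)$ is upper semicontinuous
\cite[13.1.5]{EGA}.
\item[(B)] Let $Y\to X$ be of finite type and $\km$ a coherent sheaf on $Y$, flat
over $X$. If a function $c$ acts injectively on all $\km(x)$, then it acts
injectively on $\km$, and $\km/c\km$ is flat over $X$
\cite[Theorem 22.5]{Mat}.
\item[(C)] Let $D\to X$ be of finite type and $p$ isolated in the
scheme--theoretic fibre over $x_0\in X$. After replacing $X$ by an \'etale
neighbourhood of $x_0$ with the same residue field, $p$ has an open neighbourhood
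in $D$ which is finite over $X$ and meets this fibre only in $p$
\cite[18.12.1]{EGA}, \cite[Tag 02LK]{St}.
\end{itemize}

Fix a family $(\kl,f:Y\to X)$. Call a regular function $c$ on $Y$
{\bf admissible} if its zero scheme is finite over $X$. In this case (B) shows
that $c$ is a non--zero divisor on $\kl$ and that the direct images of the sheaves
$c^{-j}\kl/\kl\simeq\kl/c^j\kl$ are vector bundles on $X$. Their formation
commutes with base change. We omit $f_*$ from the notation for them.

\begin{proposition}\label{one}
Let $(\kl',f)$ be a second family such that $\kl\subset\kl'$ and each $\kl'(x)$ is
an overring of $\kl(x)$. If $c\kl'\subset\kl$ for an admissible $c$, then
$\pa(n;\kl(x),\kl'(x))$ is upper semicontinuous.
\end{proposition}

{\bf Proof:} Consider the vector bundle of algebras $\kf=\kl'/c\kl'$ and the
scheme
\[
Gr_v(n\kf)\times_X\PP(M_n(\kf)\oplus\ko_X)
\]
of pairs consisting of a $v$--dimensional subspace $V$ and a line $[a:\lambda]$.
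Require that $V$ be stable under $\kl$, that it contain the standard basis, and
that $Va\subset V$. These conditions define a closed subscheme $\bar Z_v$, which
is proper over $X$. Its fibre over $x$ arises from the variety $Z_v$ of the pair
$\kl(x)\subset\kl'(x)$ by replacing each $E(V)$ with the projective space
$\PP(E(V)\oplus K)$ of the same dimension. So $\dim\bar Z_v(x)=\dim Z_v$. Only
finitely many $v$ occur, and the claim follows from (A) and Proposition
\ref{formula}, q.e.d.

\medskip

Next we let the overring vary.

\begin{proposition}\label{all}
Let $\ki\subset\ko_Y$ be an ideal whose zero scheme $S$ is proper over $X$ and has
finite fibres. Then the function
\[
b_\ki(x)=\max\{\pa(n;\kl(x),\Gamma)\mid\Gamma\text{ an overring of }\kl(x),\
\ki\Gamma\subset\kl(x)\}
\]
is upper semicontinuous.
\end{proposition}

{\bf Proof:} Suppose first that $\ki$ contains an admissible function $c$. Write
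$\Lambda=\kl(x)$. The overrings in question lie in $c^{-1}\Lambda$. They
correspond to the subspaces $N\subset c^{-1}\Lambda/\Lambda$ such that
\begin{enumerate}
\item[(1)] $N$ is a $\Lambda$--subbimodule annihilated by $\ki$;
\item[(2)] the multiplication $N\otimes N\to(c^{-2}\Lambda/\Lambda)/N$, which is
well defined by (1), is zero.
\end{enumerate}
Impose (1) and then (2) on the tautological subbundle over the Grassmannian of
subspaces, of all dimensions, of $c^{-1}\kl/\kl$. Both conditions ask for the
vanishing of maps into vector bundles. So they define a closed subscheme $T$,
proper over $X$. Let $\kl'\subset c^{-1}\kl_T$ be the preimage of the tautological
subbundle over $T$. It is a sheaf of algebras. As $\kl'/\kl_T$ and
$c^{-1}\kl_T/\kl'$ are vector bundles, $\kl'$ is flat over $T$ and its fibres are
exactly our overrings. Now apply Proposition \ref{one} to $\kl_T\subset\kl'$, and
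then $(*)$.

It remains to produce $c$ in an \'etale neighbourhood of a given closed point
$x_0\in X$. For each of the finitely many $p\in S$ over $x_0$ take an affine
neighbourhood $U_p\subset Y$. By prime avoidance, some $c_p\in\ki(U_p)$ vanishes
on no component of $U_p\cap f^{-1}(x_0)$. By (C), after an \'etale base change and
shrinking $U_p$, the zero scheme of $c_p$ is finite over $X$ and meets
$f^{-1}(x_0)$ only in $p$. Then $S\cap U_p$ is finite over $X$ too, so it is both
open and closed in $S$. These sets partition the fibre of $S$ over $x_0$. Since
$S\to X$ is closed, they partition $S$ after shrinking $X$. The function $b_\ki$
depends only on the stalks of the $\kl(x)$ at the points of $S(x)$. Hence we may
replace $Y$ by the disjoint union of the $U_p$, on which the $c_p$ form an
admissible function, q.e.d.

\medskip

We come to the theorem of Drozd and Greuel. A stalk $\Lambda_p$ is called
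{\bf maximal} if it has no overring other than itself.

\begin{theorem}\label{main}
Let $(\kl,f:Y\to X)$ be a family of CM--algebras and $S\subset Y$ a closed
subscheme which is proper over $X$. Then the function
\[
b_S(x)=\max\{\pa(n;\kl(x),\Gamma)\mid\Gamma\text{ an overring of }\kl(x),\
\operatorname{Supp}\Gamma/\kl(x)\subset S(x)\}
\]
is upper semicontinuous. In particular, $b(n,\kl(x))$ is upper semicontinuous
whenever the fibres $\kl(x)$ are maximal outside such a subscheme $S$, for
instance when $f$ is proper.
\end{theorem}

{\bf Proof:} Take $\delta$ from Corollary \ref{uniform} and let
$T=S\times_X\dots\times_XS$ ($\delta$ factors). The projections define $\delta$
sections of $S_T\to T$, whose images are closed in $Y_T$. Let
$\ki\subset\ko_{Y_T}$ be the product of their ideals. By Proposition \ref{all},
$b_\ki$ is upper semicontinuous on $T$.

At a point $z=(p_1,\dots,p_\delta)$ over $x$, the ideal $\ki$ induces the product
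${\mathfrak m}_{p_1}\cdots{\mathfrak m}_{p_\delta}$ of maximal ideals of
$\ko_{Y(x)}$. A composition series shows that a sheaf of length at most $\delta$
supported in $S(x)\neq\emptyset$ is annihilated by such a product. Conversely, a
sheaf annihilated by such a product is supported in $S(x)$. Hence
$b_S(x)=\max_{z\in T(x)}b_\ki(z)$, both sides being $0$ if $S(x)$ is empty. The
first assertion now follows from $(*)$. If $\kl(x)$ is maximal outside $S(x)$,
then $b_S(x)=b(n,\kl(x))$, which gives the second, q.e.d.

\section{On the hypotheses}

\begin{example}\label{escape}{\rm
Some properness assumption is necessary. Let $C=\Spec(k+t^4k[t])$ and let $p$ be
its singular point. In Proposition \ref{formula} take $n=1$, $\Lambda=\ko_C$,
$\Gamma=k[t]$ and $c=t^4$. The two--dimensional subspaces $V\subset k[t]/(t^4)$
containing $1$ form a projective plane, and each $E(V)$ contains $k$. So
$\dim Z_2\ge3$ and $b(1,\ko_C)\ge1$. Now put
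\[
X={\mathbb A}^1,\qquad Y=(C\times X)\setminus\{(p,0)\},\qquad\kl=\ko_Y .
\]
This satisfies \cite[Definition 4.5]{DG}. We have $b(1,\kl(x))\ge1$ for $x\ne0$,
while $b(1,\kl(0))=0$ because $Y(0)$ is smooth. The proof of
\cite[Theorem 4.7]{DG} excludes such families tacitly, by treating $\kl'/\kl$ as a
coherent sheaf on $X$, that is, by taking its support to be finite over $X$.}
\end{example}

\begin{remark}\label{closed}{\rm
In \cite[Definition 4.5]{DG} flatness is written as a condition on $f_*\kl$. We
understand it in the usual way, as flatness of $\kl$ over $X$; for affine $f$ the
two are the same. Flatness of $f$, also required there, is not needed.

We have used geometric fibres because the number of parameters is defined over
algebraically closed fields. For $X$ of finite type over $k$ this is no
restriction: if the fibres over all $k$--points are as in Definition \ref{family},
then so are all fibres. To see this, proceed as in Corollary \ref{uniform}. After
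shrinking $X$, the module $L$ is a direct sum of modules $R[t]/(h)$, with $h$ zero
or monic of positive degree. The second case is excluded by the fibres over
$k$--points, so $L$ has a basis $e_1,\dots,e_r$. If some $L\otimes_RK$ had a
non--zero nilpotent ideal, it would contain an element $\gamma\ne0$ with
$\gamma e_i\gamma=0$ for all $i$. Let $R'\subset K$ be the $R$--algebra generated
by the coefficients of $\gamma$ and the inverse of a non--zero one among them. By
the Nullstellensatz there is a $k$--homomorphism $R'\to k$. It carries $\gamma$ to
an element with the same properties in the fibre over a $k$--point, which is
impossible. The same argument, applied to $O$, shows that all $Y(x)$ are curves.}
\end{remark}

\end{document}
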